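\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\ROL}{{\rm ROL}}
\newcommand{\DOL}{{\rm DOL}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\begin{document}

\title[A short proof of the trace formula]{A short proof of the trace formula
for relatively trace class perturbations}
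\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Aleksandrov and Peller extends the Lifshits--Krein trace formula to
relatively trace class perturbations and all relatively operator Lipschitz
functions, with a spectral shift function that is integrable with weight
$(1+|x|)^{-1}$. We deduce it from Krein's theorem for bounded operators and smooth
functions, without double operator integrals or Haagerup tensor products. The
proof rests on a dyadic estimate for matrices and on the following fact: after
adding a direct summand and a trace class operator, the translations of a
self-adjoint operator become unitary conjugations. We also determine the maximal
class of functions for the formula. Its bounded members are exactly the relatively
operator Lipschitz functions, but it also contains $\log(1+x^2)$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

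\section{\bf Introduction}
\label{intro}

The subject of this paper is the trace of $f(B)-f(A)$ for self-adjoint operators
$A$ and $B$ whose difference is of trace class only relative to $A$. Our aim is to
obtain the trace formula for such pairs by elementary means.

We first recall what happens when $B-A$ itself lies in the trace class $\bS_1$.
The formula
\begin{equation}
\label{LK}
\trace\big(f(B)-f(A)\big)=\int_\R f'(x)\bxi(x)\,\rd x
\end{equation}
was found by Lifshits \cite{L}, and Krein \cite{Kr} proved it for sufficiently
smooth $f$. The {\it spectral shift function} $\bxi$ is integrable and does not
depend on $f$. Farforovskaya \cite{F} showed that the left-hand side may be
undefined for a Lipschitz function $f$. The final answer is due to Peller
\cite{Pe}: formula \eqref{LK} is valid for all such pairs exactly when $f$ is
{\it operator Lipschitz}, that is, when $f$ satisfies the estimate
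$\|f(B)-f(A)\|\le\const\|B-A\|$. These functions are surveyed in \cite{AP1}.

Assume now only that $(B-A)(A+\ri I)^{-1}\in\bS_1$. Chattopadhyay and Skripka
\cite{CS} obtained \eqref{LK} for a class of smooth functions, with
\begin{equation}
\label{weight}
\int_\R\frac{|\bxi(x)|}{1+|x|}\,\rd x<\infty.
\end{equation}
Aleksandrov and Peller \cite{AP2} introduced the class $\ROL$ of {\it relatively
operator Lipschitz functions}, defined by the estimate
$\|f(B)-f(A)\|\le\const\|(B-A)(A+\ri I)^{-1}\|$. Their main theorem
\cite[Theorem 9.1]{AP2} says that there is a unique real function $\bxi$ which
satisfies \eqref{weight} and for which \eqref{LK} holds for every $f\in\ROL$.

The proof in \cite{AP2}, like that in \cite{Pe}, follows the method of Birman and
Solomyak \cite{BS}. The difference $f(B)-f(A)$ is written as a double operator
integral, whose kernel is factorized in a Haagerup tensor product of spaces of
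continuous functions. One then differentiates $t\mapsto f(A+t(B-A))$, evaluates
the trace of the derivative by restricting the kernel to the diagonal, and
integrates the resulting measures in $t$. Absolute continuity of the integral
comes from the trace formula for pairs with trace class resolvent difference. The
recent paper \cite{APZ} on fractional powers of the resolvent uses the same method.

We need none of this machinery, and we use no result of \cite{AP2} or \cite{Pe}.
Apart from textbook operator theory, the only input is Krein's theorem for bounded
operators and $C^\infty$ functions. There are three steps.

In \S\,\ref{dyadic} and \S\,\ref{estimate} we show that $f(B)-f(A)$ has small
trace norm whenever $(B-A)(A+\ri I)^{-1}$ does. It is enough to treat matrices,
and for them the estimate follows by cutting both spectra into dyadic pieces.

In \S\,\ref{translations} we pass from smooth to nonsmooth functions. A
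mollification of $f$ is an average of its translates, so it suffices to know that
$s\mapsto f(B+sI)-f(A+sI)$ is continuous in $\bS_1$. This is easy when $A$ is
multiplication by $x$ on $L^2(\R,\ell^2)$, because $A+sI$ is then conjugate to $A$
by a shift. A rank one computation reduces every $A$ to this case. In
\cite[Theorem 6.2]{Pe} the continuity of the trace of this function is a corollary
of the trace formula; we argue in the opposite direction.

In \S\,\ref{formula} we truncate the perturbation and pass to the limit. This
gives \eqref{LK} and \eqref{weight} together and completes the proof.

The proof works for a class $\DOL$ that contains $\ROL$. In \S\,\ref{maximal} we
show that $\DOL$ is the maximal class for the trace formula and that $\ROL$ is the
set of its bounded members. Two statements of \cite{AP2} (we refer throughout to
the arXiv version) turn out to need correction. First, the argument of \cite{AP2}
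relies on Theorem 6.1 of that paper, by which $(x+\ri)f(x)$ would be operator
Lipschitz for every $f\in\ROL$. This fails for $f(x)=(1+x^2)^\ri$. That argument
therefore covers a proper subclass of $\ROL$, whereas ours covers the whole class.
Second, the maximality of $\ROL$ asserted in \cite[Theorem 9.4]{AP2} is true among
bounded functions, but the trace formula also holds for $\log(1+x^2)$.

\section{\bf Relative perturbations and Krein's theorem}
\label{prelim}

Hilbert spaces are complex and separable. We write $\|\cdot\|_1$ for the trace
norm, $\|\cdot\|$ or $\|\cdot\|_\infty$ for the operator norm, $E_A$ for the
spectral measure of $A$, and $[T,S]$ for $TS-ST$.

Let $A$ be self-adjoint and let $K$ be symmetric with $\Dom A\subset\Dom K$. Put
$$
C\df K(A+\ri I)^{-1}.
$$
We call $K$ a {\it relatively bounded perturbation} of $A$ if $C$ is bounded, and
a {\it relatively trace class perturbation} if $C\in\bS_1$. In \cite{AP2} the
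operator $K$ is required to be self-adjoint; we do not need this.

\begin{lem}
\label{sa}
If $C$ is compact or $\|C\|<1$, then $I+C$ is invertible, $A+K$ is self-adjoint on
$\Dom A$, and
\begin{equation}
\label{res}
(A+K+\ri I)^{-1}=(A+\ri I)^{-1}(I+C)^{-1}.
\end{equation}
\end{lem}

\Pf We have $A+K+\ri I=(I+C)(A+\ri I)$. As $A+K$ is symmetric, $I+C$ is injective,
and under either hypothesis it is invertible. The same applies with $-\ri$ in
place of $\ri$, since $K(A-\ri I)^{-1}$ is $C$ times a unitary operator. Thus both
operators $A+K\pm\ri I$ are onto. $\bl$

\medskip

{\bf Definition} (\cite{AP2}). The class $\ROL$ consists of the bounded continuous
functions $f$ on $\R$ for which there is a constant $k$ such that
\begin{equation}
\label{rol}
\|f(B)-f(A)\|\le k\|K(A+\ri I)^{-1}\|
\end{equation}
whenever $A$ and $B$ are self-adjoint, $K$ is a relatively bounded perturbation of
$A$, and $B=A+K$ on $\Dom A$.

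\medskip

We shall use this hypothesis only for matrices. We shall also meet unbounded
continuous functions with $f(x)=O(|x|)$ at infinity. If $\Dom B=\Dom A$, then
$f(B)-f(A)$ is defined on $\Dom A$, and, as usual, we identify it with its
continuous extension when there is one.

Here are the standard facts that we use.

\medskip

(I) If $\{P_m\}$ and $\{Q_m\}$ are two finite families of mutually orthogonal
projections and $p\in\{1,\infty\}$, then
$$
\Big\|\sum_mQ_mZP_m\Big\|_p=\big\|\{\|Q_mZP_m\|_p\}_m\big\|_{\ell^p}\le\|Z\|_p.
$$

(II) If $Z_n\to Z$ strongly, then $\|Z\|_p\le\liminf\|Z_n\|_p$ for
$p\in\{1,\infty\}$, and $Z_nVZ_n^*\to ZVZ^*$ in $\bS_1$ for each $V\in\bS_1$.

(III) If self-adjoint operators $A_n$ and $A$ have a common domain and
$A_nv\to Av$ for all $v$ in it, then $g(A_n)\to g(A)$ strongly for every bounded
continuous $g$ \cite[Theorems VIII.25 and VIII.20]{RS}.

\medskip

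{\bf Krein's theorem} (\cite{Kr}). {\it For bounded self-adjoint $A$ and $B$ with
$B-A\in\bS_1$ there is a unique compactly supported function
$\bxi=\bxi_{A,B}\in L^1(\R)$ such that $f(B)-f(A)\in\bS_1$ and \eqref{LK} holds
for all $f\in C^\infty(\R)$. This function is real.}

\section{\bf Commutator estimates on dyadic sets}
\label{dyadic}

Let $f$ be a complex function on $\R$, let $F\subset\R$, and let
$p\in\{1,\infty\}$. Denote by $\lambda_p(f,F)$ the least $\lambda\in[0,\infty]$
such that
$$
\|[f(T),S]\|_p\le\lambda\|[T,S]\|_p
$$
for all Hermitian matrices $T$ and $S$ of equal size with the spectrum of $T$ in
$F$. Commutators are limits of differences: if $T_t\df e^{\ri tS}Te^{-\ri tS}$,
then $f(T_t)=e^{\ri tS}f(T)e^{-\ri tS}$, and so
\begin{equation}
\label{conj}
\frac{T_t-T}t\to\ri[S,T]\quad\mbox{and}\quad
\frac{f(T_t)-f(T)}t\to\ri[S,f(T)]\quad\mbox{as }t\to0.
\end{equation}

The next lemma and its proof are standard, cf.\ \cite[Chapter 3]{AP1}.

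\begin{lem}
\label{dual}
Let $p,q\in\{1,\infty\}$. If $A$ and $B$ are Hermitian matrices, possibly of
different sizes, with spectra in $F$, then for every matrix $R$ of the appropriate
shape
$$
\|f(B)R-Rf(A)\|_q\le4\lambda_p(f,F)\|BR-RA\|_q.
$$
\end{lem}

\Pf Put $\lambda=\lambda_p(f,F)$ and $T=B\oplus A$. Splitting an arbitrary matrix
$S$ into its real and imaginary parts gives
$\|[f(T),S]\|_p\le2\lambda\|[T,S]\|_p$. Work in an orthonormal eigenbasis of $T$,
with eigenvalues $t_j$, and let $\Phi_{jk}=(f(t_j)-f(t_k))/(t_j-t_k)$ if
$t_j\ne t_k$ and $\Phi_{jk}=0$ otherwise. Then $[f(T),S]=\Phi\circ[T,S]$, where
$\circ$ is the entrywise product.

Every matrix $Z$ has the form $Z_0+[T,S]$, where $Z_0$ retains the entries of $Z$
with $t_j=t_k$. Since $\Phi\circ Z_0=0$ and $\|Z_0\|_p\le\|Z\|_p$ by (I), we get
$\|\Phi\circ Z\|_p\le4\lambda\|Z\|_p$. The matrix $\Phi$ is symmetric, so
$\trace((\Phi\circ Z)Y)=\trace(Z(\Phi\circ Y))$, and the same bound holds in the
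dual norm. Hence $\|[f(T),S]\|_q\le4\lambda\|[T,S]\|_q$ for both values of $q$.
Take $S=\left(\begin{smallmatrix}0&R\\0&0\end{smallmatrix}\right)$. $\bl$

\medskip

Put $\Delta_0=(-2,2)$ and $\Delta_m=\{x:\ 2^m\le|x|<2^{m+1}\}$ for $m\ge1$, and
let $F_m=\Delta_m\cup\Delta_{m+1}$. For every $m\ge0$,
\begin{equation}
\label{size}
2^m\le|x+\ri|\le3\cdot2^m,\quad x\in\Delta_m.
\end{equation}

{\bf Definition.} We say that $f$ is {\it dyadically operator Lipschitz}, and
write $f\in\DOL$, if
$$
\Lambda=\Lambda(f)\df\sup_{m\ge0}2^m\lambda_\infty(f,F_m)<\infty.
$$

\begin{lem}
\label{incl}
If \eqref{rol} holds for Hermitian matrices $A$ and $B=A+K$ with $\|C\|\le1/2$,
then $\Lambda(f)\le k$. In particular, $\ROL\subset\DOL$.
\end{lem}

\Pf If the spectrum of $T$ lies in $F_m$, then $\|(T+\ri I)^{-1}\|\le2^{-m}$. Thus
$\|f(T_t)-f(T)\|\le2^{-m}k\|T_t-T\|$ for small $t$. Now apply \eqref{conj}. $\bl$

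\medskip

Let $f\in\DOL$. The choice
$T=\left(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\right)$,
$S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives
$$
|f(x)-f(y)|\le2^{-m}\Lambda|x-y|\le8\Lambda,\quad x,y\in F_m.
$$
Consequently, $f$ is a Lipschitz function,
\begin{equation}
\label{der}
|f'(x)|\le3\Lambda|x+\ri|^{-1}\quad\mbox{almost everywhere},
\end{equation}
and, passing through the points $2^m,2^{m+1},\dots$, we find that
\begin{equation}
\label{osc}
|f(x)-f(2^m)|\le8\Lambda\max\{n,1\},\quad x\in\Delta_{m+n},\quad m,n\ge0.
\end{equation}

\section{\bf An estimate of $f(B)-f(A)$ for small relative perturbations}
\label{estimate}

The trace formula requires only the case $p=1$ of the following theorem. The case
$p=\infty$ has the same proof and will serve in \S\,\ref{maximal}.

\begin{thm}
\label{est}
Let $f\in\DOL$ and $p\in\{1,\infty\}$. If $K$ is a relatively bounded perturbation
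of a self-adjoint operator $A$ and $\|C\|_p\le1/2$, then
$$
\|f(A+K)-f(A)\|_p\le576\,\Lambda\|C\|_p.
$$
\end{thm}

\Pf Put $B=A+K$ and $D=f(B)-f(A)$. Suppose first that $A$ and $B$ are matrices.
Let $P_m=E_A(\Delta_m)$ and $Q_l=E_B(\Delta_l)$. For $R=Q_lP_m$ we have
$$
Q_lKP_m=BR-RA,\qquad Q_lDP_m=f(B)R-Rf(A).
$$
We claim that for $l=m+n$ with $n\ge0$,
\begin{equation}
\label{block}
\|Q_lDP_m\|_p\le16\Lambda(n+1)2^{-l}\|Q_lKP_m\|_p.
\end{equation}
If $n\le1$, then $A|\Range P_m$ and $B|\Range Q_l$ have spectra in $F_m$, and
\eqref{block} follows from Lemma \ref{dual}. If $n\ge2$, the two spectra are
separated, and the familiar argument of Davis and Kahan \cite{DK} applies:
$$
\|Q_lKP_m\|_p\ge\|BR\|_p-\|RA\|_p\ge(2^l-2^{m+1})\|R\|_p\ge2^{l-1}\|R\|_p.
$$
On the other hand, subtracting the constant $f(2^m)$ from $f$ and using
\eqref{osc}, we get $\|Q_lDP_m\|_p\le8\Lambda(n+1)\|R\|_p$. This proves
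\eqref{block}.

Since $Q_lKP_m=Q_lCP_m(A+\ri I)P_m$, inequalities \eqref{block} and \eqref{size}
give
$$
\|Q_{m+n}DP_m\|_p\le48\Lambda(n+1)2^{-n}\|Q_{m+n}CP_m\|_p.
$$
We sum over $m$ by means of (I) and then over $n$ by the triangle inequality:
$$
\Big\|\sum_{l\ge m}Q_lDP_m\Big\|_p
\le48\Lambda\|C\|_p\sum_{n\ge0}(n+1)2^{-n}=192\,\Lambda\|C\|_p.
$$
For the blocks with $l<m$, take adjoints, interchange $A$ and $B$, and replace $f$
with $\bar f$, which does not change $\Lambda$. By \eqref{res}, the norm of their
sum is at most
$$
192\,\Lambda\|K(B+\ri I)^{-1}\|_p=192\,\Lambda\|C(I+C)^{-1}\|_p
\le384\,\Lambda\|C\|_p.
$$
This settles the case of matrices.

In the general case let $A_n=a_n(A)$, where $a_n(x)$ is $x$ rounded away from zero
to a multiple of $1/n$. Then $\|A_n-A\|\le1/n$ and
$\|(A+\ri I)(A_n+\ri I)^{-1}\|\le1$. Each $A_n$ has an orthonormal eigenbasis, so
we can choose an orthogonal projection $\Pi_n$ onto the span of finitely many
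eigenvectors of $A_n$ in such a way that $\Pi_n\to I$ strongly. Put
$B_n=A_n+\Pi_nK\Pi_n$. The operators $A_n$ and $B_n$ differ only on their common
finite-dimensional reducing subspace $\Range\Pi_n$, and
$\|\Pi_nK\Pi_n(A_n+\ri I)^{-1}\|_p\le\|C\|_p$. Therefore
$$
\|f(B_n)-f(A_n)\|_p\le576\,\Lambda\|C\|_p.
$$
Let $v\in\Dom A$. Then $A\Pi_nv=\Pi_nA_nv+(A-A_n)\Pi_nv\to Av$, whence
$K\Pi_nv\to Kv$ and $B_nv\to Bv$. The function $g(x)=f(x)/(x+\ri)$ is bounded and
continuous, so by (III)
$$
f(B_n)v=g(B_n)(B_n+\ri I)v\to f(B)v.
$$
Likewise $f(A_n)v\to f(A)v$. The uniformly bounded operators $f(B_n)-f(A_n)$ thus
converge strongly to $D$, and (II) finishes the proof. $\bl$

\begin{cor}
\label{lip}
If $f\in\DOL$, $A$ is self-adjoint and $K=K^*\in\bS_1$, then
$$
\|f(A+K)-f(A)\|_1\le576\,\Lambda\|K\|_1.
$$
\end{cor}

\Pf Add $K$ in $N\ge2\|K\|_1$ equal steps and apply Theorem \ref{est} to each
step. $\bl$

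\section{\bf Translations and the case of trace class perturbations}
\label{translations}

In this section we extend Krein's theorem to functions in $\DOL$. Let $X$ be
multiplication by the independent variable on $L^2(\R,\ell^2)$.

The following lemma is in the spirit of the work of Carey and Pincus \cite{CP} on
unitary equivalence modulo $\bS_1$. We prove it directly, using the rank one
formula that underlies the theory of Aronszajn \cite{Ar} and Donoghue \cite{D}.

\begin{lem}
\label{absorb}
For every self-adjoint operator $A$ there are self-adjoint operators $M$ and $V$,
with $V\in\bS_1$, such that $A\oplus M$ is unitarily equivalent to $X+V$.
\end{lem}

\Pf Write $X_\mu$ for multiplication by $x$ on $L^2(\mu)$. If $\mu\ll\sigma$, then
the isometry $h\mapsto h\,(\rd\mu/\rd\sigma)^{1/2}$ identifies $X_\mu$ with a
direct summand of $X_\sigma$.

Let $\mu$ be a finite positive measure on $\R$ and let $\alpha>0$. Put
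$$
\rd\sigma=\rd\mu+\frac{\rd x}{\pi(1+x^2)},\qquad
Y=X_\sigma+\alpha(\,\cdot\,,\one)\one,\qquad
G(z)=\int_\R\frac{\rd\sigma(x)}{x-z},
$$
where $\one$ is the constant function $1$ in $L^2(\sigma)$. For nonreal $z$,
$$
(Y-zI)^{-1}\one=(1+\alpha G(z))^{-1}(X_\sigma-zI)^{-1}\one.
$$
These vectors span a dense subspace, so $Y$ is unitarily equivalent to $X_\tau$,
where $\tau=(E_Y(\cdot)\one,\one)$. For $\im z>0$ the second term of $\sigma$
gives $\im G(z)\ge\im\big(-(z+\ri)^{-1}\big)\ge|z+\ri|^{-2}$, and hence
$$
\im\int_\R\frac{\rd\tau(x)}{x-z}=\frac{\im G(z)}{|1+\alpha G(z)|^2}
\le\frac1{\alpha^2\im G(z)}\le\frac{|z+\ri|^2}{\alpha^2}.
$$
By Stieltjes inversion, $\tau$ is absolutely continuous. Thus $Y$ is a direct
summand of $X_{\rd x}$, while $X_\mu$ is a direct summand of $X_\sigma$. It
follows that $X_\mu$ is a direct summand of $X_{\rd x}+V_\mu$, where $V_\mu$ is
self-adjoint of rank one and $\|V_\mu\|_1=\alpha\sigma(\R)$ is as small as we wish.

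By the spectral theorem, $A$ is unitarily equivalent to
$\bigoplus_{j\ge1}X_{\mu_j}$ with finite, possibly zero, measures $\mu_j$. Choose
$V_{\mu_j}$ with $\|V_{\mu_j}\|_1\le2^{-j}$ and take the direct sum. $\bl$

\begin{thm}
\label{cont}
Let $f\in\DOL$, and let $A$ and $B$ be bounded self-adjoint operators with
$B-A\in\bS_1$. Then $D(s)\df f(B+sI)-f(A+sI)$ is a continuous $\bS_1$-valued
function on $\R$, and \eqref{LK} holds with $\bxi=\bxi_{A,B}$.
\end{thm}

\Pf By Lemma \ref{absorb}, we may write $A\oplus M=X+V$ and $B\oplus M=X+W$ with
self-adjoint $V,W\in\bS_1$. The shifts $(U_sh)(x)=h(x-s)$ form a strongly
continuous unitary group, and $X+sI=U_s^*XU_s$. Hence
$$
D(s)\oplus0=U_s^*\big(f(X+U_sWU_s^*)-f(X+U_sVU_s^*)\big)U_s.
$$
By (II), the operators $U_sVU_s^*$ and $U_sWU_s^*$ depend on $s$ continuously in
$\bS_1$. By Corollary \ref{lip}, so does the difference in parentheses, and by
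(II) again, so does $D(s)$.

Let $\varphi_\varepsilon$ be a standard mollifier and let
$f_\varepsilon(x)=\int f(x+s)\varphi_\varepsilon(s)\,\rd s$. Then
$f_\varepsilon\in C^\infty(\R)$ and
$f_\varepsilon(B)-f_\varepsilon(A)=\int D(s)\varphi_\varepsilon(s)\,\rd s$, the
integral converging in $\bS_1$. Krein's theorem gives
$$
\int_\R\big(\trace D(s)\big)\varphi_\varepsilon(s)\,\rd s
=\int_\R f'_\varepsilon(x)\bxi_{A,B}(x)\,\rd x.
$$
As $\varepsilon\to0$, the left-hand side tends to $\trace D(0)$. The right-hand
side tends to $\int f'\bxi_{A,B}\,\rd x$, because $f'_\varepsilon\to f'$ boundedly
and almost everywhere. $\bl$

\section{\bf The trace formula for relatively trace class perturbations}
\label{formula}

We can now prove the main theorem.

\begin{thm}
\label{main}
Let $K$ be a relatively trace class perturbation of a self-adjoint operator $A$,
and let $B=A+K$. There is a real measurable function $\bxi$ satisfying
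\eqref{weight} such that $f(B)-f(A)\in\bS_1$ and
$$
\trace\big(f(B)-f(A)\big)=\int_\R f'(x)\bxi(x)\,\rd x
$$
for every $f\in\DOL$, and in particular for every $f\in\ROL$. Condition
\eqref{weight} and the validity of this formula on $\ROL$ determine $\bxi$ almost
everywhere.
\end{thm}

The weight comes from the following lemma. Its proof is the computation of Birman
and Solomyak \cite{BS}, which we need only for polynomials.

\begin{lem}
\label{wt}
If $A$ and $K$ are bounded self-adjoint operators and $K\in\bS_1$, then
$$
\int_\R\frac{|\bxi_{A,A+K}(x)|}{|x+\ri|}\,\rd x
\le\max_{0\le t\le1}\|K(A+tK+\ri I)^{-1}\|_1.
$$
\end{lem}

\Pf Call the right-hand side $N$. Let $J$ be a compact interval that contains the
support of $\bxi_{A,A+K}$ and the spectra of $A+tK$, $0\le t\le1$. For a
polynomial $g$, the derivative of $t\mapsto\trace(g(A+tK)-g(A))$ is
$\trace(Kg'(A+tK))$, by cyclicity of the trace. Therefore
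$$
\Big|\int_Jg'(x)\bxi_{A,A+K}(x)\,\rd x\Big|
=\Big|\int_0^1\trace\big(Kg'(A+tK)\big)\,\rd t\Big|
\le N\max_{x\in J}|(x+\ri)g'(x)|.
$$
The functions $(x+\ri)g'(x)$ are dense among the continuous functions on $J$, so
the measure $(x+\ri)^{-1}\bxi_{A,A+K}(x)\,\rd x$ has total variation at most $N$.
$\bl$

\medskip

{\bf Proof of Theorem \ref{main}.} We approximate $K$ in the relative trace norm;
approximations of this kind are also used in \cite{NS}. Put
$$
E_n=E_A([-n,n]),\qquad K_n=E_nKE_n,\qquad B_n=A+K_n.
$$
Then $K_n=E_nC(A+\ri I)E_n\in\bS_1$, and by (II),
$$
C_n\df K_n(A+\ri I)^{-1}=E_nCE_n\to C\quad\mbox{in }\bS_1.
$$
The subspace $\Range E_n$ reduces $A$ and $B_n$. These operators are bounded on it
and coincide on its orthogonal complement. Let $\bxi_n$ be the function that
Krein's theorem assigns to their restrictions to $\Range E_n$. By Theorem
\ref{cont},
\begin{equation}
\label{level}
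\trace\big(f(B_n)-f(A)\big)=\int_\R f'(x)\bxi_n(x)\,\rd x,\quad f\in\DOL.
\end{equation}

For $m<n$, the function assigned to the restrictions of $B_m$ and $B_n$ to
$\Range E_n$ is $\bxi_n-\bxi_m$, by the uniqueness in Krein's theorem. Lemma
\ref{wt} and \eqref{res} give
$$
\int_\R\frac{|\bxi_n(x)-\bxi_m(x)|}{|x+\ri|}\,\rd x
\le\|C_n-C_m\|_1\max_{0\le t\le1}\big\|\big(I+(1-t)C_m+tC_n\big)^{-1}\big\|.
$$
As $m,n\to\infty$, the first factor tends to $0$ and the second to
$\|(I+C)^{-1}\|$. Hence $\bxi_n$ converges in $L^1(|x+\ri|^{-1}\rd x)$ to a real
function $\bxi$, which satisfies \eqref{weight} and does not depend on $f$. By
\eqref{der}, the right-hand side of \eqref{level} tends to $\int f'\bxi\,\rd x$.

To treat the left-hand side, regard $B_n$ as a perturbation of $B$. By \eqref{res},
$$
(K_n-K)(B+\ri I)^{-1}=(C_n-C)(I+C)^{-1}\to0\quad\mbox{in }\bS_1,
$$
so $\|f(B_n)-f(B)\|_1\to0$ by Theorem \ref{est}. Thus $f(B)-f(A)\in\bS_1$, and the
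trace formula follows from \eqref{level}. It applies to $\ROL$ by Lemma \ref{incl}.

Finally, let $\eta$ be the difference of two functions that satisfy \eqref{weight}
and give the trace formula on $\ROL$. For nonreal $z$ the function
$x\mapsto(x-z)^{-1}$ is in $\ROL$, by the resolvent identity. Hence
$\int\eta(x)(x-z)^{-2}\,\rd x=0$. The integral $\int\eta(x)(x-z)^{-1}\,\rd x$,
which converges by \eqref{weight}, is therefore constant in each half-plane. By
dominated convergence it tends to $0$ as $z\to\infty$ along the imaginary axis. So
it vanishes identically, and $\eta=0$ almost everywhere by Stieltjes inversion.
$\bl$

\medskip

{\bf Remark.} Separability is no restriction in Theorem \ref{main}. The smallest
subspace that reduces $A$ and contains the ranges of $C$ and $C^*$ is separable,
and $B=A$ on its orthogonal complement.

\section{\bf The maximal class of functions}
\label{maximal}

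It remains to compare $\DOL$ with $\ROL$ and to show that $\DOL$ cannot be
enlarged in Theorem \ref{main}.

\begin{thm}
\label{bdd}
A function belongs to $\ROL$ if and only if it is bounded and belongs to $\DOL$.
\end{thm}

\Pf One implication is Lemma \ref{incl}. Conversely, let $f\in\DOL$ be bounded. If
$\|C\|\le1/2$, then \eqref{rol} follows from Theorem \ref{est} with $p=\infty$.
Otherwise $\|f(B)-f(A)\|\le2\sup|f|\le4\|C\|\sup|f|$. $\bl$

\begin{thm}
\label{max}
Let $f$ be a continuous function such that $f(A+K)-f(A)$ extends to a trace class
operator whenever $A$ is self-adjoint and $K$ is a self-adjoint relatively trace
class perturbation of $A$. Then $f\in\DOL$. If $f$ is bounded, then $f\in\ROL$.
\end{thm}

\Pf We use the customary direct sum argument, cf.\ \cite[Theorem 3.6.5]{AP1}.
Suppose that $f\notin\DOL$. Then $\sup_m2^m\lambda_1(f,F_m)=\infty$ by Lemma
\ref{dual}. Using \eqref{conj} with small $t$, we find for each $j\ge1$ an index
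$m_j$ and Hermitian matrices $A_j$, $B_j$ with spectra in $F_{m_j}$ such that
$$
0<\delta_j\df2^{-m_j}\|B_j-A_j\|_1\le2^{-j},\qquad
\|f(B_j)-f(A_j)\|_1>2^j\delta_j.
$$
Replacing the pair $A_j$, $B_j$ with a direct sum of copies of it, we keep the
second inequality and achieve $2^{-j}\le\delta_j\le2^{1-j}$. The operators
$A=\bigoplus A_j$ and $K=\bigoplus(B_j-A_j)$ are self-adjoint, and
$$
\sum_j\|(B_j-A_j)(A_j+\ri I)^{-1}\|_1\le\sum_j\delta_j<\infty.
$$
So $K$ is a relatively trace class perturbation of $A$, and $A+K=\bigoplus B_j$.
But every diagonal block of $f(A+K)-f(A)$ has trace norm greater than $1$, a
contradiction. The last assertion follows from Theorem \ref{bdd}. $\bl$

\medskip

We close with the two examples announced in the introduction.

\medskip

{\bf Example 1.} Let $u(x)=\log(1+x^2)$. For Hermitian matrices $A$ and $B=A+K$
with $\|C\|\le1/2$, the identity $B+\ri I=(I+C)(A+\ri I)$ yields
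$$
(1-\|C\|)^2(I+A^2)\le I+B^2\le(1+\|C\|)^2(I+A^2).
$$
Since the logarithm is operator monotone,
$$
\|u(B)-u(A)\|\le-2\log(1-\|C\|)\le4\|C\|.
$$
By Lemma \ref{incl}, $u\in\DOL$. The trace formula therefore holds for $u$ and all
relatively trace class perturbations, although $u$ is unbounded and so is not in
$\ROL$. Thus, when differences of unbounded operators are understood as in
\S\,\ref{prelim}, boundedness must be assumed in \cite[Theorem 9.4]{AP2}.

\medskip

{\bf Example 2.} Let $h(x)=e^{\ri u(x)}=(1+x^2)^\ri$. For Hermitian matrices,
$\|h(B)-h(A)\|\le\|u(B)-u(A)\|$. Hence $h\in\ROL$ by Example 1, Lemma \ref{incl}
and Theorem \ref{bdd}. However, $h$ has no limit at infinity, whereas $g(x)/x$ has
one for every operator Lipschitz function $g$ \cite[Theorem 3.3.3]{AP1}. So
$(x+\ri)h(x)$ is not operator Lipschitz. The function $h$ is covered by Theorem
\ref{main} but not by the multiplier condition used in \cite{AP2}.

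\end{document}
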